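\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\arsinh{\operatorname{arsinh}}
\def\I{\mathrm i}
\def\d{\mathrm d}
\def\Tc{T^{\mathrm c}}
\def\Td{T^{\mathrm d}}
\def\To{T^{\mathrm o}}

\begin{document}

\title{Uniform asymptotics of the steady-state kinetic temperature in a damped
square harmonic lattice with a point heat source:\\ the main diagonals and the far field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an infinite square scalar lattice with viscous damping $\eta$, one
particle of which is driven by white noise. The continuum formula of Gavrilov
and Krivtsov for its steady-state kinetic temperature was derived formally and
is infinite on the main diagonals. We add two explicit terms to this formula and
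prove that the sum gives the exact lattice temperature at distance $r$ from the
source with relative error $O(r^{-1}\ln^C r)$. The estimate is uniform over all
directions, the diagonals included, and over all $\eta>0$. The first new term
replaces the singularity by a finite ridge, whose height and profile we
calculate. The second one shows that the temperature ultimately decays as
$r^{-6}$ rather than exponentially. Off the diagonals, the uncorrected formula
is asymptotically exact if and only if $\eta r-2\ln r-2\ln\ln r\to-\infty$.

\medskip\noindent
\textbf{Keywords} ballistic heat transfer $\cdot$ kinetic temperature $\cdot$
lattice Green function $\cdot$ uniform asymptotics
\end{abstract}

\section{Introduction}

In a harmonic crystal heat is carried by waves that do not scatter, and the
transport is ballistic. A continuum description of the kinetic temperature in
this regime was developed for a chain in \cite{K15} and for scalar lattices in
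\cite{KK17}. Viscous damping and an external heat supply were included in
\cite{GKT19}. Rigorous passages from lattice dynamics to transport equations
are available for isolated lattices \cite{Mielke,HLTT} and for a chain with a
point thermostat \cite{KORS}. These are weak limits, so they do not give the
temperature of an individual particle. For a chain, the discrete and continuum
solutions were compared numerically in \cite{Sokolov} and by formal asymptotics
in \cite{G22}.

Gavrilov and Krivtsov \cite{GK} found the continuum steady-state temperature
$\Tc$ in a damped square lattice with a point source of constant intensity
$\chi$. They later treated a graphene lattice in a similar way \cite{GK22}. The
derivation in \cite{GK} gives no error estimate. The formula agrees with the
simulations reported there except on the main diagonals, where $\Tc=+\infty$
while the computed temperature is finite. This discrepancy was left open.

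The aim of the present paper is an approximation that holds on the whole
lattice, with a proved error. We show that the exact temperature of the particle
$(i,j)$ is
\begin{equation}
T_{i,j}=(\Tc+\Td+\To)\left(1+O\Big(\frac{\ln^Cr}{r}\Big)\right),
\qquad r=\sqrt{i^2+j^2}\to\infty,
\label{intro}
\end{equation}
uniformly in the direction and in the viscosity $\eta>0$. The diagonal term
$\Td$ and the overdamped term $\To$ are given by the single integrals
\eqref{Td} and \eqref{To}. To our knowledge, this is the first pointwise error
estimate for the problem. It adds to \cite{GK} in three ways:
\begin{itemize}
\item On the diagonals we obtain a finite expression, \eqref{diag}. For bounded
$\eta n$ its leading term is $T_{n,n}\sim\chi e^{-2\eta n}\ln n/(\pi^2n)$.
\item Far from the source $\Tc$ fails in every direction. It decays
exponentially, whereas $T_{i,j}\sim2\chi/(\pi^2\eta^3r^6)$.
\item We find a necessary and sufficient condition, \eqref{iff}, for $\Tc$ to
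be asymptotically exact.
\end{itemize}

Like \cite{G22}, we start from the exact discrete solution, which we express
through the lattice Green function. The far field of this function at a fixed
real frequency is well understood \cite{Martin06,Vanel,Shanin}, and the
concentration of waves along the diagonals at the resonant frequency was
described in \cite{AS}. Asymptotics for a real spectral parameter below the
spectrum are given in \cite{MS}. Here we must integrate over all frequencies, so
we need estimates for a complex parameter that remain valid near the resonance
and the band edges. Logarithms of the kind we meet on the diagonals are known
for integrals and sums of products of Bessel functions \cite{SF,Martin08}. The
mechanism behind $\To$ is the classical diffusive behavior of long damped waves
\cite{Matsumura}.

Section~\ref{S-form} formulates the problem and writes the exact and continuum
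solutions as integrals over the same variable. Section~\ref{S-green} describes
the Green function in three frequency ranges and introduces $\Td$ and $\To$.
In Section~\ref{S-main} we prove \eqref{intro}, and in Section~\ref{S-cases} we
apply it to the diagonals and to the far field. Section~\ref{S-concl}
summarizes the results. The contour estimates and the calculation of $\Td$ are
in Appendices~\ref{A}--\ref{C}.

\section{Mathematical formulation}\label{S-form}

\subsection{Notation}

By symmetry it is enough to consider $0\le j\le i$. We put
\[
M=i+j,\quad N=i-j,\quad \lambda=N/M,\quad L=\ln M,\quad
\sigma=\eta r,\quad s=\eta M .
\]
Thus $2r^2=M^2+N^2$ and $\sigma\le s\le\sqrt2\,\sigma$. Further,
\begin{description}
\item[$C,\ c$] are positive absolute constants, which may change from line to line;
\item[$f\asymp g$] means $cg\le f\le Cg$;
\item[$\gamma$] is the Euler constant;
\item[$K_0$] is the Macdonald function;
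\item[$H$] is the Heaviside function.
\end{description}
Square roots and $\arcsin$ take their principal values. In estimates that
involve $L$, the number $M$ exceeds an absolute constant. A quantity is called
\emph{negligible} if it is $O(e^{-cL^2})$. It remains negligible after
multiplication by a fixed power of $M$.

\subsection{Stochastic lattice dynamics}

In the dimensionless variables of \cite{GK} the equations of motion are
\begin{equation}
\begin{gathered}
\d u_{i,j}=v_{i,j}\,\d t,\qquad
\d v_{i,j}=(\mathcal Lu_{i,j}-\eta v_{i,j})\,\d t
+\sqrt{2\chi}\,\delta_{i;0}\delta_{j;0}\,\d W,\\
\mathcal Lu_{i,j}=u_{i+1,j}+u_{i-1,j}+u_{i,j+1}+u_{i,j-1}-4u_{i,j},
\end{gathered}
\label{sde}
\end{equation}
where $W$ is a Wiener process and the initial data vanish. Let $V_{i,j}(t)$ be
the velocity field produced by a unit impulse at the origin. By the It\^o
isometry, the kinetic temperature is
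$\langle v_{i,j}^2(t)\rangle=2\chi\int_0^tV_{i,j}^2\,\d t'$. It increases to the
steady-state value
\[
T=T_{i,j}=2\chi\int_0^\infty V_{i,j}^2\,\d t .
\]
Each spatial Fourier mode $\hat V$ dissipates its initial energy $1/2$, so
$\int_0^\infty\hat V^2\d t=1/(2\eta)$. Hence the sum of $T_{i,j}$ over the
lattice is $\chi/\eta$, and every $T_{i,j}$ is finite.

\subsection{The exact steady-state solution}

For a frequency $\omega>0$ put
\begin{equation}
Z=\I\eta\omega-\omega^2,\qquad z=1+\frac Z4=\kappa+\I\epsilon,\qquad
\kappa=1-\frac{\omega^2}4,\qquad \epsilon=\frac{\eta\omega}4 .
\label{z}
\end{equation}
The pass band is $|\kappa|<1$, and $\kappa=0$ is the resonant frequency
$\omega=2$. The Fourier transform of $V_{i,j}$ in time is $\I\omega R$, where
\[
R=\frac1{4\pi^2}\iint_{-\pi}^{\pi}
\frac{e^{\I(ip_1+jp_2)}\,\d p_1\d p_2}{4-2\cos p_1-2\cos p_2+Z}
=\frac1{16\pi^2}\iint_{-\pi}^{\pi}
\frac{e^{\I(Mq_1+Nq_2)}\,\d q_1\d q_2}{z-\cos q_1\cos q_2}
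\]
and $p_{1,2}=q_1\pm q_2$. Since $M+N$ is even, the ranges $\cos q_2>0$ and
$\cos q_2<0$ contribute equally. We put $q_2=y-\pi/2$ and integrate over $q_1$
by residues. This gives $|R|=|I|/(4\pi)$, where
\begin{equation}
\begin{gathered}
I=\int_0^\pi\frac{e^{\I\Phi}}{D}\,\d y,\qquad \Phi=Mx+Ny,\\
w=\frac z{\sin y},\qquad x=\arcsin w,\qquad D=\sin y\cos x,\qquad
D^2=\sin^2y-z^2 .
\end{gathered}
\label{I}
\end{equation}
The Plancherel theorem now yields
\begin{equation}
T=\frac\chi{8\pi^3}\int_0^\infty\omega^2|I|^2\,\d\omega
=\frac\chi{4\pi^3}\int_{-\infty}^1\omega|I|^2\,\d\kappa .
\label{exact}
\end{equation}
The substitution $y\mapsto\pi-y$ shows that $|I|$ is even in $\kappa$ at fixed
$\epsilon$.

The level lines of $\Im\arcsin w$ are ellipses with foci $\pm1$. Therefore
$\Im x\ge m:=\Im\arcsin z$ for real $y$, and
\begin{equation}
2\cosh m=|z-1|+|z+1|,\qquad \cosh m\ge|z|,\qquad \sinh m\ge\epsilon .
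\label{m}
\end{equation}
The integral $\int_0^\pi\d y/|D|=2\int_0^1\big((1-p^2)|p^2-z^2|\big)^{-1/2}\d p$
grows only when two branch points merge, and then logarithmically. Thus
\begin{equation}
|I|\le C\ell e^{-Mm},\qquad \ell=\ln\big(2+|z(1-z^2)|^{-1}\big).
\label{crude}
\end{equation}
Formulas \eqref{I}, \eqref{exact} make sense for all real $N\in[0,M]$, and by
\eqref{crude} they define $T$ as a continuous function of $N$. We shall take
real $N\in(0,M]$ and reach the diagonal by letting $N\to0$.

\subsection{The continuum solution}

The solution obtained in \cite[Section~5]{GK} can be written, for $j<i$, as
\begin{equation}
\Tc=\frac\chi{4\pi^2i}\int_0^\pi\sum_{p_2}\frac{\omega}{|\cos p_2|}
\exp\Big(-\frac{\eta i\omega}{\sin p_1}\Big)\d p_1,\qquad
\omega^2=4\sin^2\frac{p_1}2+4\sin^2\frac{p_2}2,
\label{Tc}
\end{equation}
where the sum is over the two roots $p_2\in[0,\pi]$ of $i\sin p_2=j\sin p_1$.

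We pass to the variable $\kappa$. For $0<|\kappa|<1$ define
$0<x_0\le y_0<\pi/2$ by
\begin{equation}
\sin x_0\sin y_0=|\kappa|,\qquad \tan x_0=\lambda\tan y_0,
\label{saddle}
\end{equation}
and put
\begin{equation}
\begin{gathered}
D_0=\sin y_0\cos x_0,\qquad \Lambda=M\sin x_0\cos x_0,\qquad
\mu=\frac{M\epsilon}{D_0},\\
\beta=1+\frac{\cos^2y_0}{\cos^2x_0}\in[1,2],\qquad
P=\frac{2\pi e^{-2\mu}}{\beta\Lambda}.
\end{gathered}
\label{P}
\end{equation}
The number $X=\sin^2x_0$ lies in $[\kappa^2,|\kappa|]$ and solves
$X^2-\kappa^2(1-\lambda^2)X=\lambda^2\kappa^2$. Hence
\begin{equation}
\Lambda\asymp M\sqrt{|\kappa|(|\kappa|+\lambda)(1-|\kappa|)},\qquad
D_0\ge\Lambda/M .
\label{Lambda}
\end{equation}

The first root in \eqref{Tc} is parametrized by $\kappa\in(0,1)$ through
$p_1=\pi-x_0-y_0$, $p_2=y_0-x_0$. Indeed, $\sin p_1=2iD_0/M$,
$\sin p_2=2jD_0/M$ and $\cos p_1+\cos p_2=2\kappa$. The exponent in \eqref{Tc}
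is then $-2\mu$, and differentiation gives
\[
\Big|\frac{\d\kappa}{\d p_1}\Big|
=\frac{\kappa(1-\cos p_1\cos p_2)}{\sin p_1\cos p_2}
=\frac{\beta\Lambda}{2i\cos p_2}.
\]
The second root corresponds to $p_{1,2}\mapsto\pi-p_{1,2}$,
$\kappa\mapsto-\kappa$. Therefore
\begin{equation}
\Tc=\frac\chi{4\pi^3}\int_{-1}^1\omega P\,\d\kappa .
\label{TcP}
\end{equation}

We have $2\mu=\sigma\omega(\sin^2p_1+\sin^2p_2)^{-1/2}$, and the expression in
parentheses lies between $\omega^2-\omega^4/4$ and $\omega^2-\omega^4/8$. Thus
\begin{equation}
2\mu\ge\sigma(1+\omega^2/16),\qquad\text{and}\qquad
2\mu\le\sigma(1+\omega^2)\quad\text{if }\omega\le1 .
\label{mu}
\end{equation}
In particular, $P\le Ce^{-\sigma}/\Lambda$. Splitting \eqref{TcP} at
$\kappa=1/2$, we get for $N\ge1$
\begin{equation}
\frac{c\chi e^{-\sigma}}{r(1+\sigma)}\le\Tc\le
\frac{C\chi e^{-\sigma}}r\Big(\frac1{1+\sigma}+Le^{-\sigma/8}\Big).
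\label{Tc-size}
\end{equation}

We also need the singularity of $\Tc$ at the diagonal. The product $M\Tc/\chi$
depends only on $\lambda$ and $s$. Let $\lambda\to0$ with $s$ bounded. In
\eqref{Tc} we have $|\cos p_2|\ge\max(|\cos p_1|,\sqrt\lambda)$, so
$\omega e^{-\eta i\omega/\sin p_1}=2e^{-s}+O(|\cos p_2|)$. The constant part
gives the complete elliptic integral
$\int_0^\pi\d p_1/|\cos p_2|=\ln(4/\lambda)+o(1)$. Dominated convergence applies
to the rest, and the limiting roots are $p_1$ and $\pi-p_1$. The result is
\begin{equation}
\Tc=\frac{2\chi}{\pi^2M}\Big(e^{-s}\ln\frac{4M}N+B_1(s)+B_2(s)+o(1)\Big),
\label{Tc-diag}
\end{equation}
where
\begin{equation}
B_1=\int_0^{\pi/2}\frac{e^{-s/\cos\phi}-e^{-s}}{\sin\phi}\,\d\phi,\qquad
B_2=\int_0^\pi\frac{\sqrt2\sin\frac p2\;e^{-s/(\sqrt2\cos\frac p2)}-e^{-s}}
{2|\cos p|}\,\d p .
\label{B12}
\end{equation}

\section{Asymptotics of the Green function}\label{S-green}

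By \eqref{exact} and \eqref{TcP}, the continuum approximation amounts to
replacing $|I|^2$ by $P$. We now estimate the error of this replacement and
treat the two frequency ranges in which it must be corrected.

\subsection{Frequencies inside the pass band}

Let $0<|\kappa|<1$, and let $\epsilon>0$ be arbitrary. In Appendix~\ref{A} we
prove that
\begin{align}
|I|&\le CD_0^{-1}e^{-c\min(\mu,\Lambda)}
&&\text{if }\Lambda\ge1,\label{S1}\\
\big||I|^2-P\big|&\le C\frac{(1+\mu)^4}{\Lambda^2}P+CD_0^{-2}e^{-c\Lambda}
&&\text{if }(1+\mu)^2\le c\Lambda .\label{S2}
\end{align}

\subsection{The resonant frequency}

Near $\kappa=0$ we put $\xi=M\kappa$, $\zeta=\xi+\I s/2$ and introduce
\begin{equation}
J=\int_0^\pi\exp\Big(\frac{\I\zeta}{\sin y}+\I Ny\Big)\frac{\d y}{\sin y}.
\label{J}
\end{equation}
This is the limit of $I$ at $z=\zeta/M$ as $M\to\infty$ with $\zeta$ and $N$
fixed. The convergence is dominated, because $w$ stays on a fixed non-real ray
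and $M\Im x\ge\arsinh(s/(2\sin y))$. In the same limit $y_0,\Lambda,\mu,P$ tend
to $y_*,\Lambda_*,\mu_*,Q$, where
\begin{equation}
\begin{gathered}
|\xi|\cos y_*=N\sin^2y_*,\qquad
\Lambda_*=\frac{|\xi|}{\sin y_*}\asymp\sqrt{|\xi|(|\xi|+N)},\\
\mu_*=\frac s{2\sin y_*},\qquad
Q=\frac{2\pi e^{-2\mu_*}}{(1+\cos^2y_*)\Lambda_*},
\end{gathered}
\label{Q}
\end{equation}
and $D_0\to\sin y_*$. Consequently \eqref{S1} and \eqref{S2} hold for $J$ and
$Q$ with these limiting values.

Define the resonant window and the admissible error by
\[
U=\{\kappa:\ |\xi|(|\xi|+N)\le M\},\qquad
E=L^C\big(e^{-\sigma}M^{-2}+M^{-4}\big).
\]
In Appendix~\ref{B} we prove that for $s\le L^2$
\begin{equation}
\int_U\big|\omega(|I|^2-P)-2(|J|^2-Q)\big|\,\d\kappa\le E .
\label{window}
\end{equation}
In Appendix~\ref{C} we show that
\begin{equation}
\int_{-\infty}^\infty(|J|^2-Q)\,\d\xi=4\pi\Theta_N(s),\qquad
|\Theta_N(s)|\le\frac{C(1+s)e^{-s}}N .
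\label{planch}
\end{equation}
The function $\Theta_N$ and the corresponding \emph{diagonal term} are
\begin{equation}
\Td=\frac{2\chi}{\pi^2M}\,\Theta_N(s),\qquad
\Theta_N(s)=e^{-s}(\ln4N+\gamma)
+\int_0^{\pi/2}\frac{e^{-s/\cos\phi}\cos2N\phi-e^{-s}}{\sin\phi}\,\d\phi .
\label{Td}
\end{equation}

The terms with $\ln N$ in \eqref{Tc-diag} and \eqref{Td} cancel. On the diagonal
we understand $\Tc+\Td$ as its limit for $N\to0$:
\begin{equation}
(\Tc+\Td)\big|_{N=0}=\frac{2\chi}{\pi^2M}
\big(e^{-s}(\ln16M+\gamma)+2B_1(s)+B_2(s)\big).
\label{N0}
\end{equation}
Here $s=\sqrt2\,\sigma$, and \eqref{B12} gives
$|B_1|+|B_2|\le Ce^{-\sigma}/(1+\sigma)$, the largest contribution coming from
small $p$. Together with \eqref{Tc-size} and \eqref{planch}, this shows that at
all lattice sites
\begin{equation}
|\Tc+\Td|\le\frac{C\chi e^{-\sigma}}r
\Big(\frac1{1+\sigma}+Le^{-\sigma/8}+\frac{1+\sigma}r\Big).
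\label{upper}
\end{equation}
We have used the fact that $s\ge5\sigma/4$ when $N\le M/2$.

\subsection{Low frequencies}

Let $r^2|Z|\le L^{12}$. In \eqref{I} put $p=-\cos y$, $k=\sqrt{z^2-1}$ and
$\rho=\sqrt{p^2+k^2}$. Then $D=-\I\rho$ and $x=\pi/2+\I a$, where
$\cosh a=z/\sqrt{1-p^2}$ and $\tanh a=\rho/z$. Hence
\[
|I|=\bigg|\int_{-1}^1\frac{e^{-Ma+\I N\arcsin p}}{\rho\sqrt{1-p^2}}\,\d p\bigg|.
\]
We compare this with the classical representation
\[
\int_{-\infty}^\infty\frac{e^{-M\rho+\I Np}}\rho\,\d p
=2K_0\big(k\sqrt{M^2+N^2}\big),\qquad \Re k>0 .
\]
If $|p|\ge L^7/M$, then $|p|\ge2|k|$. There $\Re\rho\ge c|p|$, and
$\cosh\Re a\ge|\cosh a|$ gives $\Re a\ge c|p|$. These parts of both integrals
are negligible. For the remaining $p$ we have $a=\rho+O(L^C/M^3)$, the ratio of
the integrands is $1+O(L^C/M^2)$, and $\int\d p/|\rho|\le C\ell$. Finally,
$k\sqrt{M^2+N^2}=r\sqrt Z\,(1+O(L^C/M^2))$, and $|tK_0'(t)|\le C(1+|t|)$ for
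$\Re t\ge0$. We conclude that
\begin{equation}
|I|^2=4\big|K_0(r\sqrt Z)\big|^2+O(L^C\ell^2/M^2)\qquad(r^2|Z|\le L^{12}).
\label{low}
\end{equation}

The frequencies $\omega\le\eta$ give the \emph{overdamped term}
\begin{equation}
\To=\frac\chi{2\pi^3}\int_0^\eta\omega^2
\Big|K_0\big(r\sqrt{\I\eta\omega-\omega^2}\big)\Big|^2\d\omega .
\label{To}
\end{equation}
In the variable $q=\eta r^2\omega$ it becomes
\[
\To=\frac{\chi\,\Psi(\sigma)}{2\pi^3\eta^3r^6},\qquad
\Psi(\sigma)=\int_0^{\sigma^2}q^2
\Big|K_0\big(\sqrt{\I q-q^2/\sigma^2}\big)\Big|^2\d q .
\]
A direct calculation gives
\begin{equation}
2(\Re\sqrt Z)^2=|Z|+\Re Z\ge\tfrac25\eta\min(\omega,\eta)
=\tfrac25r^{-2}\min(q,\sigma^2).
\label{ReZ}
\end{equation}
The standard bound $|K_0(t)|^2\le\pi e^{-2\Re t}/(2|t|)$, $\Re t\ge0$, then
implies
\begin{equation}
\big|K_0(r\sqrt Z)\big|^2\le\frac C{r|Z|^{1/2}}\,e^{-\min(\sqrt q,\,\sigma)/2}.
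\label{K0}
\end{equation}
Thus $\Psi\le C\min(1,\sigma^5)$, and $\Psi(\infty)$ can be found by dominated
convergence. Since $K_0(\sqrt{\I q})$ is the Fourier transform of
$H(t)e^{-1/(4t)}/(2t)$,
\[
\Psi(\infty)=\pi\int_0^\infty\Big(\frac{\d}{\d t}\frac{e^{-1/(4t)}}{2t}\Big)^2\d t
=16\pi\int_0^\infty p^2(1-p)^2e^{-2p}\,\d p=4\pi .
\]
Therefore
\begin{equation}
\To\le\frac{C\chi}{r^3},\qquad\text{and}\qquad
\To\sim\frac{2\chi}{\pi^2\eta^3r^6}\quad\text{as }\sigma\to\infty .
\label{To-size}
\end{equation}

\section{The uniform steady-state solution}\label{S-main}

We can now prove the main result.

\medskip\noindent\textbf{Theorem.}
\emph{There are absolute constants $C$ and $r_0$ such that for all $\eta>0$ and
all lattice sites $0\le j\le i$ with $r\ge r_0$}
\begin{equation}
\big|T_{i,j}-(\Tc+\Td+\To)\big|\le\frac{\ln^Cr}r\,T_{i,j}.
\label{main}
\end{equation}
\emph{The three terms are given by \eqref{Tc}, \eqref{Td}, \eqref{To}. For
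$i=j$ the sum $\Tc+\Td$ is given by \eqref{N0}.}

\subsection{The case $s\le L^2$}

Take real $N\in(0,M]$ and put $\delta=L^{10}/M^2$. We divide the range of
$\kappa$ in \eqref{exact} and \eqref{TcP} into four parts.

\emph{Low frequencies, $\kappa\ge1-\delta$.} Here
$\omega\le\omega_1=2L^5/M$, and $\eta\le\omega_1$. By \eqref{Lambda} and
\eqref{mu}, $\int\omega P\,\d\kappa\le E$. By \eqref{low}, replacing $|I|^2$ by
$4|K_0|^2$ changes $\int_0^{\omega_1}\omega^2|I|^2\d\omega$ by $O(L^C/M^5)$. By
\eqref{K0},
\[
\int_\eta^{\omega_1}\omega^2|K_0|^2\,\d\omega\le L^Ce^{-\sigma/2}M^{-3}\le E .
\]
So this part contributes $\To+O(\chi E)$ to $T-\Tc$.

\emph{High frequencies, $\kappa\le-1+\delta$.} Again
$\int\omega P\,\d\kappa\le E$. For $|\kappa+1|\le\delta$ we have
$\epsilon\ge0.7\eta$. Since $\eta\le L^2/M$ is small, \eqref{m} gives
$2Mm\ge\sigma$, and \eqref{crude} gives $\int\omega|I|^2\d\kappa\le E$. The
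integral over $\kappa<-1-\delta$ is negligible because $\cosh m\ge|\kappa|$.

\emph{Regular frequencies, $|\kappa|<1-\delta$, $\kappa\notin U$.} Here
$\Lambda\ge cL^5$ and $D_0^{-1}\le M$. If $\mu>L^2$, both $|I|^2$ and $P$ are
negligible by \eqref{S1} and \eqref{P}. Otherwise \eqref{S2} bounds their
difference by $L^Ce^{-\sigma}\Lambda^{-3}$ plus a negligible term. Outside $U$
we have $|\xi|\ge1/2$. By \eqref{Lambda},
\[
\Lambda^{-3}\le\frac C{M^2|\kappa|}\quad(|\kappa|\le\tfrac12),\qquad
\Lambda^{-3}\le\frac C{M^3(1-|\kappa|)^{3/2}}\quad(|\kappa|\ge\tfrac12).
\]
Hence $\int\Lambda^{-3}\d\kappa\le CL/M^2$, and the contribution is $O(\chi E)$.

\emph{The window $U$.} We apply \eqref{window} and extend the integral of
$|J|^2-Q$ to all real $\xi$. On the added range $\Lambda_*^2\ge cM$ and
$1/\sin y_*\le CM$. Values $\mu_*>CL^2$ occur only for $|\xi|\le N$, and there
$|J|^2$ and $Q$ are negligible. Elsewhere \eqref{S2} applies, and
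\[
\int\Lambda_*^{-3}\,\d\xi\le C\int_{1/2}^M\frac{\d\xi}{M\xi}
+C\int_M^\infty\frac{\d\xi}{\xi^3}\le\frac{CL}M .
\]
As $\d\kappa=\d\xi/M$, the extension costs $O(E)$. By \eqref{planch}, the window
contributes $\Td+O(\chi E)$.

Adding the four parts, we obtain
\begin{equation}
|T-(\Tc+\Td+\To)|\le\chi L^C\big(e^{-\sigma}M^{-2}+M^{-4}\big).
\label{abs}
\end{equation}

It remains to bound $T$ from below. For $1/L\le\omega\le2/L$ we have
$\Lambda\asymp M/L$ and $2\mu\le\sigma+4$. So \eqref{S2} gives
$|I|^2\ge ce^{-\sigma}/M$, and $T\ge c\chi L^{-3}e^{-\sigma}/M$. If
$\sigma\ge1$, we also use a range $c\le q\le2c$, with $c$ so small that
$|K_0|\ge1$ on it. Then \eqref{low} gives $T\ge c\chi\sigma^{-3}r^{-3}$. For all
$s\le L^2$ it follows that
\begin{equation}
T\ge c\chi L^{-6}\big(e^{-\sigma}M^{-1}+M^{-3}\big).
\label{lower}
\end{equation}
Estimates \eqref{abs} and \eqref{lower} prove \eqref{main}. Their constants do
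not depend on $N$, so they persist in the limit $N\to0$.

\subsection{The case $s>L^2$}

We write \eqref{exact} as
\[
T=\frac\chi{8\pi^3\eta^3r^6}\int_0^\infty q^2|I|^2\,\d q
\]
and split the integral at $q_1=L^4/2\le\sigma^2$. Since $\epsilon=q/(4r^2)$, we
have $\ell\le C(L+|\ln q|)$.

For $q\le q_1$ we have $r^2|Z|\le2q$. By \eqref{low} and \eqref{K0}, this part
of the integral equals $4\Psi(\sigma)+O(L^C/M^2)$. For $q\ge q_1$, formulas
\eqref{m} and \eqref{ReZ} give
\[
2\cosh m-2\ge\tfrac14(|Z|+\Re Z)\ge cL^4/r^2 .
\]
Thus $Mm\ge cL^2$ and $e^{-2Mm}\le e^{-cL^2}\epsilon^{-4}$, so this part is
negligible by \eqref{crude}.

As $\Psi(\sigma)\asymp1$, we get $T=\To(1+O(L^C/M^2))$. By \eqref{upper}, the
ratio $(\Tc+\Td)/\To$ is negligible. This completes the proof of \eqref{main}.

\section{Particular cases}\label{S-cases}

\subsection{The main diagonals}

For $i=j=n$, formulas \eqref{main} and \eqref{N0} give, uniformly in $\eta>0$,
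\begin{equation}
T_{n,n}=\bigg[\frac\chi{\pi^2n}\Big(e^{-2\eta n}(\ln32n+\gamma)
+2B_1(2\eta n)+B_2(2\eta n)\Big)+\To\bigg]
\Big(1+O\Big(\frac{\ln^Cn}n\Big)\Big).
\label{diag}
\end{equation}
For bounded $\eta n$ the term $\To$ can be dropped, by \eqref{To-size}. The
diagonal is then hotter than any fixed non-diagonal direction by a factor of
order $\ln n$. This factor is finite on the lattice but diverges in the
continuum limit $n\to\infty$, $\eta n=\mathrm{const}$, which explains the
discrepancy found in \cite{GK}.

\subsection{The profile across a diagonal}

Let $M\to\infty$ and $N/M\to0$, with $s$ bounded. Adding \eqref{Tc-diag} and
\eqref{Td}, we find
\begin{equation}
T=\frac{2\chi}{\pi^2M}\bigg(e^{-s}(\ln16M+\gamma)+2B_1+B_2
-2\int_0^{\pi/2}e^{-s/\cos\phi}\,\frac{\sin^2N\phi}{\sin\phi}\,\d\phi+o(1)\bigg).
\label{profile}
\end{equation}
At $s=0$ the integrals are elementary. We have $B_1(0)=0$ and
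\[
B_2(0)=\bigg(\int_{\pi/4}^{\pi/2}-\int_0^{\pi/4}\bigg)
\frac{\d\phi}{1+\sqrt2\sin\phi}=\ln\big(2(\sqrt2-1)\big).
\]
Hence, if the damping is so weak that $s\ln M\to0$,
\begin{equation}
T=\frac{2\chi}{\pi^2M}\bigg(\ln\big(32(\sqrt2-1)M\big)+\gamma
-\sum_{k=1}^N\frac2{2k-1}+o(1)\bigg).
\end{equation}

\subsection{The far field and the range of validity of the continuum solution}

Consider any sequence of sites and viscosities with $r\to\infty$, and put
\[
\Delta=\eta r-2\ln r-2\ln\ln r .
\]
If $\sigma\ge\ln r$, then
\begin{equation}
\frac{e^\sigma}{\sigma^2r^2}=e^\Delta\Big(\frac{\ln r}\sigma\Big)^2,\qquad
1\le\frac\sigma{\ln r}\le3+\max(\Delta,0).
\label{Delta}
\end{equation}
If $\Delta\to+\infty$, formulas \eqref{upper}, \eqref{To-size} and \eqref{Delta}
show that $\Tc+\Td=o(\To)$. Thus, in all directions including the diagonals,
\begin{equation}
T_{i,j}\sim\frac{2\chi}{\pi^2\eta^3r^6}\qquad(\Delta\to+\infty).
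\label{far}
\end{equation}
In particular, \eqref{far} holds for every fixed $\eta>0$.

For sites off the diagonals we claim that
\begin{equation}
T_{i,j}/\Tc\to1\quad\Longleftrightarrow\quad\Delta\to-\infty .
\label{iff}
\end{equation}
We may argue along subsequences. If $s>L^2$, both sides of \eqref{iff} fail, by
\eqref{far} and \eqref{Tc-size}. Let $s\le L^2$. By \eqref{Tc-size} and
\eqref{planch},
\[
|\Td|/\Tc\le C(1+s)^2e^{\sigma-s}/N .
\]
This is $O(L^4/M)$ for $N>M/2$ and $O(e^{-cs}/N)$ otherwise. It tends to zero
unless $N$ and $s$ are both bounded, and in that case $\Td/\Tc\to0$ by
\eqref{Tc-diag}. So $T/\Tc\to1$ if and only if $\To/\Tc\to0$. If
$\sigma\le\ln r$, then $\To/\Tc\le CL/r$ and $\Delta\to-\infty$. If
$\sigma\ge\ln r$, then $\To/\Tc\asymp e^\sigma/(\sigma r)^2$, and \eqref{Delta}
proves the claim.

For small $\eta$, the ballistic distribution therefore gives way to the power
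law at $\eta r=2\ln(1/\eta)+4\ln\ln(1/\eta)+O(1)$.

\section{Conclusion}\label{S-concl}

Starting from the stochastic equations \eqref{sde}, we have proved formula
\eqref{main} for the steady-state kinetic temperature. Its relative error is
$O(r^{-1}\ln^Cr)$ in every direction and for every viscosity. The formula
justifies the continuum solution of \cite{GK} exactly in the range \eqref{iff}
and identifies the two effects that this solution misses. Waves with
frequencies near $\omega=2$ form the finite ridge \eqref{diag},
\eqref{profile} along the diagonals. Overdamped long waves produce the isotropic
power law \eqref{far}.

We have not optimized the constants $C$ and $r_0$. Unsteady regimes and other
lattices, such as that of \cite{GK22}, are not covered by the present analysis.

\appendix

\section{Calculation of the saddle-point contribution}\label{A}

By evenness we take $\kappa>0$.

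\emph{Contours.} For $0<h\le1/100$ and $10h\le b\le\pi/2$, the contour
$\Gamma(b,h)$ joins $0$ to $\pi$ and consists of five pieces:
\begin{itemize}
\item the arc $\arg\sin y=-\pi/6$, from $0$ down to the line $\Im y=-h$;
\item a horizontal segment to $b-(1+\I)h$;
\item the central segment from $b-(1+\I)h$ to $b+(1+\I)h$;
\item a horizontal segment on the line $\Im y=h$;
\item the image of the first arc under $y\mapsto\pi-y$.
\end{itemize}
The contour $\Gamma(0,h)$ consists of the complex conjugate of the first arc, a
segment of the line $\Im y=h$, and the last arc. On all these contours
$|\arg\sin y|\le\pi/6$. Also $|\sin y|\le3h$ on the arcs and $|\sin y|\ge h$ off
them.

The integrand of $I$ is analytic where $\sin y\notin[-z,z]$. Hence $I$ may be
taken along any of the following contours:
\begin{itemize}
\item $\Gamma(\pi/2,h)$, since $\Im\sin y\le0$ between it and the real axis;
\item $\Gamma(y_0,h)$, since there either $\Im\sin y\le0$ or
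$\Re\sin y\ge\sin y_0>\kappa$;
\item $\Gamma(0,h)$, provided that $\arg z\ge\pi/3$.
\end{itemize}
In each case the integrand is bounded in the sectors swept at $0$ and $\pi$.

On the arcs $\pi/6\le\arg w\le2\pi/3$. Therefore $\Im x\ge\arsinh(|w|/3)$,
$|\cos x|\ge c$ and $|\d y/D|\le C|\d w/w|$. For $1/M\le w_1\le1$, the part of
the arcs where $|w|\ge w_1$ contributes at most
\begin{equation}
Ce^{Nh}\int_{w_1}^\infty e^{-M\arsinh(p/3)}\,\frac{\d p}p\le Ce^{Nh-Mw_1/4}.
\label{arcs}
\end{equation}
On $\Gamma(0,h)$ the factor $e^{Nh}$ can be omitted.

In the rest of this appendix $\Lambda\ge1$, and we use $\Gamma=\Gamma(y_0,h)$
with $h=\theta D_0$, where $\theta$ is a small absolute constant. By
\eqref{saddle}, $ND_0=M\sin x_0\cos y_0\le\Lambda$. On the arcs
$|w|\ge\kappa/(3h)\ge\sin x_0$. By \eqref{arcs}, the arcs contribute
$O(e^{-c\Lambda})$.

\emph{The phase near the saddle point.} Denoting $\partial_y$ by a prime, we have
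\[
x'=-\frac{z\cot y}D,\qquad x''=\frac{z(\cos^2x+\cos^2y)}{D^3},\qquad
\partial_zx=\frac1D .
\]
Introduce complex variables $\tau,\nu$ and a function $F$ by
\[
y=y_0+D_0\tau,\qquad z=\kappa(1+\nu\cos^2x_0),\qquad
\Phi=Mx_0+Ny_0+\Lambda F(\tau,\nu).
\]
The actual value of $z$ corresponds to $\nu=\I\mu/\Lambda$. Let
$|\tau|,|\nu|\le c_0$, with $c_0$ a small absolute constant. Since
$\cos y_0\le\cos x_0$ and $\kappa\le\sin y_0$,
\[
D^2=D_0^2\big(1+O(|\tau|+|\nu|)\big),\qquad
\sin y=\sin y_0\,\big(1+O(|\tau|)\big),\qquad |\cos y|\le C\cos x_0 .
\]
It follows that $F$ is analytic on this polydisc, and that $F_\tau$ and
$F_\nu=D_0/D$ are bounded there by an absolute constant. Moreover, $F$ is real
for real arguments, and
\begin{equation}
F=\tfrac12\beta\tau^2+\nu+O(|\tau|^3+|\tau\nu|+|\nu|^2),\qquad
\d y/D=F_\nu\,\d\tau .
\label{F}
\end{equation}
On the central segment $\tau^2=\I|\tau|^2$. For small $\theta$ and
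$0\le\mu\le\theta\Lambda$ we obtain there
\begin{equation}
\Im\Phi\ge\tfrac14\Lambda|\tau|^2+\mu(1-C|\tau|-C\mu/\Lambda)
\ge\tfrac14\Lambda|\tau|^2+\tfrac12\mu .
\label{central}
\end{equation}

\emph{The horizontal segments for $\epsilon=0$.} We claim that in the strip
$0<\Re y<\pi$ the derivative $x'$ is real only for real $y$. (This property is
familiar for the logarithmic Gauss map of Harnack curves \cite{Mikhalkin}; we
check it directly.) If $x'$ is real, then $Y=\sin^2y$ solves
\[
x'^2\,Y(Y-\kappa^2)=\kappa^2(1-Y),
\]
which has only real roots. Since $\Re\sin y>0$, we get $Y>0$. The equation then
forces $Y\le1$, so $y$ is real.

As $x''(y_0)>0$, the signs of $\Im x'$ and $\Im y$ coincide throughout the
strip. Hence $\Im\Phi$ increases along both horizontal segments away from the
central one. By \eqref{central}, $\Im\Phi\ge\theta^2\Lambda/2$ on them.

\emph{The dependence on $\epsilon$.} Let $\epsilon>0$ and $y\in\Gamma$, and
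write $D^2=(\sin y-z)(\sin y+z)$. If $\Im\sin y>0$, the two factors have real
parts at least $\sin y_0\mp\kappa>0$, so $|D|\ge D_0$. If $\Im\sin y\le0$, then
$\Im D^2<0$ and $|D|^2\ge\frac12|\sin^2y-\kappa^2|$. On the horizontal segments
\[
|\sin^2y-\kappa^2|=|\sin(y-\arcsin\kappa)\sin(y+\arcsin\kappa)|\ge h^2,
\]
and on the central one this quantity is at least $D_0^2/2$. Thus $|D|\ge cD_0$
off the arcs.

In both cases $D^2\notin(-\infty,0]$, so $\Re D>0$ by continuity. Therefore
\[
\partial_\epsilon\Im\Phi=M\Re(1/D)>0 .
\]
Hence the horizontal segments contribute $O(D_0^{-1}e^{-c\Lambda})$ for all
$\epsilon$. On the central segment, \eqref{central} and this monotonicity give
$\Im\Phi\ge\frac12\min(\mu,\theta\Lambda)$. This proves \eqref{S1}.

\emph{The central integral.} Let $(1+\mu)^2\le c\Lambda$. Put
$\varrho=e^{\I\pi/4}\Lambda^{-1/2}$ and $\tau=\varrho u$, so that $u$ is real
and $\nu=\mu\varrho^2$. Up to a factor of modulus one, the central integral is
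\[
\Lambda^{-1/2}e^{-\mu}\int e^{-\beta u^2/2}G(u,\varrho)\,\d u,\qquad
G=F_\nu\exp\Big(-\frac F{\varrho^2}+\frac{\beta u^2}2+\mu\Big),
\]
where $F$ and $F_\nu$ are evaluated at $(\varrho u,\mu\varrho^2)$.

Regard $\varrho$ as an independent variable. By \eqref{F}, $G$ is analytic and
bounded for $|\varrho|\le\varrho_u:=c(1+\mu)^{-1}(1+|u|)^{-3}$. Its Taylor
coefficients $G_k(u)$ are real, $G_0=1$, and $|G_k|\le C\varrho_u^{-k}$. Since
$G(-u,-\varrho)=G(u,\varrho)$, the functions $G_1$ and $G_3$ are odd. At the
actual value of $\varrho$,
\[
e^{-\beta u^2/2}\Big|G-\sum_{k=0}^3G_k\varrho^k\Big|
\le Ce^{-u^2/8}\,|\varrho/\varrho_u|^4 .
\]
For $|\varrho|\le\varrho_u/2$ this is Cauchy's estimate. For other $u$ it holds
because \eqref{central} gives $e^{-\beta u^2/2}|G|\le Ce^{-u^2/8}$. It also
holds beyond the ends of the segment if we put $G=0$ there. Integrating over the
real line, we get
\[
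\int e^{-\beta u^2/2}G\,\d u=\sqrt{\frac{2\pi}\beta}
\bigg(1+\frac{\I g}\Lambda+O\Big(\frac{(1+\mu)^4}{\Lambda^2}\Big)\bigg),
\]
where $g=O((1+\mu)^2)$ is real. The first-order term drops out of the squared
modulus, and \eqref{S2} follows.

We need one variant. Insert into the central integral a factor $f(\tau)$ that is
analytic for $|\tau|\le c_0$ and vanishes at $0$. Then the coefficient of
$\varrho^0$ vanishes and that of $\varrho^1$ is odd. The same argument bounds
the new integral by
\begin{equation}
CP^{1/2}(1+\mu)^2\Lambda^{-1}\sup|f| .
\label{amp}
\end{equation}

\section{Comparison of the integrals near the resonant frequency}\label{B}

We prove \eqref{window}. About $\omega$ we use only that $\omega=2+O(|\kappa|)$,
so by evenness we may take $\kappa>0$. In $U$ we have $\Lambda\le C\sqrt M$ and
$\kappa\le x_0\asymp\Lambda/M$.

By \eqref{saddle}, $\xi\cos y_0=N\cos x_0\sin^2y_0$. The derivative of
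$\ln(\sin^2y/\cos y)$ with respect to $\ln\sin y$ is at least $2$. Comparing
with \eqref{Q}, we get $\sin y_*=\sin y_0\,(1+O(x_0^2))$, whence
\begin{equation}
\Lambda_*\asymp\Lambda,\qquad \mu_*=\mu\big(1+O(\Lambda/M)\big),\qquad
Q=Pe^{2\mu-2\mu_*}\big(1+O(x_0^2)\big).
\label{PQ}
\end{equation}

The ratio $A(y)$ of the integrand of $J$ to that of $I$ satisfies
\begin{equation}
\ln A=\frac{M\epsilon-s/2}{\sin y}-\I M(\arcsin w-w)+\tfrac12\ln(1-w^2)
=O\big(s|w|+M|w|^3+|w|^2\big)
\label{lnA}
\end{equation}
for $|w|\le1/2$, because $M\epsilon-s/2=O(s\kappa)$. The contours of
Appendix~\ref{A} also serve for $J$, with $\zeta$ in place of $z$. So does
estimate \eqref{arcs}, since $\Im(\zeta/\sin y)\ge M|w|/3$ on the arcs.
Negligible terms are omitted from the formulas below.

\emph{The range $\Lambda\ge L^5$.} If $\mu>L^2$, all four terms in
\eqref{window} are negligible by \eqref{S1} and \eqref{PQ}. Let $\mu\le L^2$ and
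use $\Gamma(y_0,\theta D_0)$. Off the arcs, and on the disc $|\tau|\le c_0$, we
have $|w|\le C\Lambda/M$. Hence $\ln A=O(L^2\Lambda/M)$ there, and only the
central segment matters in $I$ and $J$. Put $A_0=A(y_0)$ and apply \eqref{amp}
with $f=A-A_0$. This gives
\[
J=A_0I+O(L^CP^{1/2}/M).
\]
At $y=y_0$ we have $M\Im(\arcsin w-w)=O(M|w|^2\Im w)=O(\mu/M)$. Therefore
$\ln|A_0|=\mu-\mu_*+O(L^2/M)$, and \eqref{PQ} gives
$Q=|A_0|^2P\,(1+O(L^2/M))$. Consequently
\[
|J|^2-Q=|A_0|^2(|I|^2-P)+O(L^CP/M).
\]
Now $2|A_0|^2-\omega=O(L^2\Lambda/M)$, while $|I|^2-P=O(L^CP/\Lambda^2)$ by
\eqref{S2}. So the integrand of \eqref{window} is $O(L^CP/M)$. In this range
$P\le Ce^{-\sigma}/(1+M\kappa)$, and the integral is at most $E$.

\emph{The range $\Lambda<L^5$.} Here $\kappa\le CL^5/M$ and
$\xi(1+N)\le CL^{10}$. Put $\mu_1=\min(\mu,\mu_*)\ge\sigma/2$. By \eqref{PQ},
\[
|\omega P-2Q|\le C(1+\mu_1)e^{-2\mu_1}/M\le CL^2e^{-\sigma}/M .
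\]
Since $\int\ell^2\d\kappa\le L^C/M$ over this range, it suffices to prove
\begin{equation}
\big|\omega|I|^2-2|J|^2\big|\le L^C\ell^2e^{-\sigma}/M .
\label{small}
\end{equation}

Suppose first that $sN\le L^{11}$. We use $\Gamma(\pi/2,h)$ with
$h=1/(L(1+N))$. Off the arcs $|w|\le CL^{12}/M$. Hence the part where
$|w|>L^{13}/M$ lies on the arcs and is negligible by \eqref{arcs}. On the
remaining part $A=1+O(L^C/M)$ and $\int|\d y/\sin y|\le C\ell$. Moreover,
\[
\Im\frac1{\sin y}\ge0,\qquad \Re\frac1{\sin y}\ge1-Ch^2 .
\]
The last inequality follows from $|\arg\sin y|\le\pi/6$ when $|\sin y|\le0.8$.
Otherwise it follows from $\arg\sin y=O(h)$ and $|\sin y|\le\cosh h$. As
$sh^2\le1$ and $Nh\le1$, the integrand of $J$ is at most $Ce^{-s/2}/|\sin y|$ in
modulus. Thus
\[
|J|\le C\ell e^{-s/2},\qquad |I-J|\le L^C\ell e^{-s/2}/M,
\]
and \eqref{small} follows.

Suppose now that $sN>L^{11}$. Then $s/\xi\ge cL$, so $\arg z$ and $\arg\zeta$
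exceed $\pi/3$. We use $\Gamma(0,1/100)$. On this contour both $w$ and
$\zeta/\sin y$ have arguments in $[\pi/6,2\pi/3]$, and $\Im y\ge c|\sin y|$. The
part where $|w|>L^3/M$ lies on the arcs and is negligible. On the rest
$|\sin y|\ge cs/L^3\ge cL^8/N$, so $|e^{\I Ny}|\le e^{-cL^8}$ and $|D|\ge c/M$.
Hence $I$ and $J$ are both negligible. This completes the proof of
\eqref{window}.

\section{Calculation of the diagonal term}\label{C}

Fix $N>0$ and $s>0$. In \eqref{J} put $y=\pi/2\pm\phi$ and $t=1/\cos\phi$. Then
$|J|=2|\hat f(\xi)|$, where
\[
\hat f(\xi)=\int_1^\infty e^{\I\xi t}f(t)\,\d t,\qquad
f(t)=\frac{e^{-st/2}\cos N\phi}{\sqrt{t^2-1}} .
\]
The function $f$ is not square integrable at $t=1$. We compare it with
\[
f_0(t)=\frac{e^{-s/2}e^{-(t-1)}}{\sqrt{2(t-1)}},\qquad
|\hat f_0|^2=\frac{\pi e^{-s}}{2\sqrt{1+\xi^2}} .
\]
The difference $f-f_0$, extended by zero to $t<1$, is bounded, continuous and
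integrable, and $f+f_0$ is integrable. By \eqref{S2} for $J$, the function
$|\hat f|^2-|\hat f_0|^2$ is integrable too. We apply the Parseval identity to
$f-f_0$ and $f+f_0$ with a Gaussian cutoff in $\xi$ and then remove the cutoff.
This gives
\[
\int_{-\infty}^\infty\big(|\hat f|^2-|\hat f_0|^2\big)\,\d\xi
=2\pi\int_1^\infty(f^2-f_0^2)\,\d t .
\]
We have $\d t/(t^2-1)=\d\phi/\sin\phi$, and
$2\int_{\phi>b}f_0^2\,\d t=-e^{-s}(\gamma+2\ln b)+o(1)$ as $b\to0$. Hence, as
$X\to\infty$ and $b\to0$,
\begin{equation}
\frac1{4\pi}\int_{-X}^X|J|^2\d\xi=e^{-s}(\ln2X+\gamma+2\ln b)
+\int_b^{\pi/2}e^{-s/\cos\phi}\,\frac{1+\cos2N\phi}{\sin\phi}\,\d\phi+o(1).
\label{intJ}
\end{equation}

In the integral of $Q$ we substitute $\phi=\pi/2-y_*$, so that
$|\xi|=N\cos^2\phi/\sin\phi$. This gives
\begin{equation}
\frac1{4\pi}\int_{-X}^XQ\,\d\xi
=\int_{b_X}^{\pi/2}\frac{e^{-s/\cos\phi}}{\sin\phi}\,\d\phi,\qquad
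b_X\sim\frac NX .
\label{intQ}
\end{equation}
Taking $b=b_X$ and subtracting \eqref{intQ} from \eqref{intJ}, we obtain
\[
\frac1{4\pi}\int_{-\infty}^\infty(|J|^2-Q)\,\d\xi
=\lim_{b\to0}\bigg(e^{-s}(\gamma+\ln2Nb)
+\int_b^{\pi/2}e^{-s/\cos\phi}\,\frac{\cos2N\phi}{\sin\phi}\,\d\phi\bigg).
\]
Since $\int_b^{\pi/2}\d\phi/\sin\phi=\ln(2/b)+o(1)$, the limit is the function
$\Theta_N(s)$ of \eqref{Td}.

Finally, $\gamma+\ln2Nb=-\int_b^\infty\phi^{-1}\cos2N\phi\,\d\phi+o(1)$, so
\[
\Theta_N(s)=\int_0^\infty\bigg(H\Big(\frac\pi2-\phi\Big)
\frac{e^{-s/\cos\phi}}{\sin\phi}-\frac{e^{-s}}\phi\bigg)\cos2N\phi\,\d\phi .
\]
The function in parentheses has derivative $O((1+s)e^{-s})$ on $(0,\pi/4)$. On
$(\pi/4,\infty)$ it is a difference of two monotone functions of size
$O(e^{-s})$. Its total variation is therefore $O((1+s)e^{-s})$, and one
integration by parts gives the bound in \eqref{planch}.

\end{document}
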